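\documentclass[aps,pre,onecolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\tmin}{\tau_{min}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\sffamily\LARGE Exact exponents for scale-free latency in a
model of the Internet}

\medskip
\noindent{\sffamily\small }

\bigskip
\noindent{\sffamily\bfseries\boldmath
Internet round-trip times, once divided by the geographical distance,
follow power laws. The exponents are known only from fits, and the law for
the minimum time is puzzling, since it involves no congestion and hop
counts are narrowly distributed. Here we derive these laws rigorously for
minimum-hop routing on a standard spatial scale-free network, with degree
exponent $2<\gamma<3$ and fractal dimension $D$. The minimum latency has
exponent $\alpha_{min}=1+D(2\gamma-3)$, with an amplitude that varies from
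one network to another according to a L\'evy law. Adding a queueing delay
gives $\alpha_{av}=1+D$. At fixed distance we obtain the whole scaling
function. Published values of $D$ and $\gamma$ yield $3.1\pm0.3$ and
$2.5\pm0.1$ with no fitted parameter, against the measured $3.0\pm0.2$ and
$2.5\pm0.2$. No minimum-hop protocol can do better in this model, whereas
allowing one spare hop removes the tail of the minimum latency.}

\bigskip
\noindent
The Internet is heterogeneous both in its wiring and in its geography. Its
degree distribution decays as $k^{-\gamma}$ \cite{fff}, with
$\gamma=2.2\pm0.1$ \cite{pvv}, and its nodes occupy a fractal of dimension
$D=1.5\pm0.1$ \cite{yjb}. Percacci and Vespignani \cite{pv} discovered that
its performance is scale-free too. They divided the minimum and average
round-trip times (RTT) of two hosts by their distance $d$, and found that
the ratios $\tmin$ and $\tau_{av}$ have densities decaying with exponents
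$\alpha_{min}\simeq3.0$ and $\alpha_{av}\simeq2.5$. They left open the
origin of the first law and the construction of a microscopic model. Later
measurements have attributed part of the long tail to ``hairpin'' routes,
which join nearby hosts through a remote location \cite{singla}.

On the theoretical side, networks that combine geometry with a scale-free
topology \cite{skb,hyp,dhh,bkl} have become reference models of the
Internet. Their hop count is known to concentrate around
$2\ln\ln N/|\ln(\gamma-2)|$ at size $N$ \cite{bkl,abf,hk}, and their
shortest paths are seen to follow hyperbolic geodesics \cite{kitsak}.
Neither fact determines the physical length of a route. The length and
shape of routes have been studied mainly in networks without hubs
\cite{as,kbd,qiu}. There are also moment bounds for a scale-invariant road
model \cite{kahn}, and it is known that every graph has a spanning tree that
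stretches at most a fraction $O(t^{-2})$ of the distances by more than $t$
\cite{abn}. To our knowledge, the exponents of Ref.~\cite{pv} have not been
derived in any network model. We do so here. Three ideas are borrowed: the
doubly exponential climb towards the hubs \cite{rn,hhz,hk}, the resulting
periodicity in $\ln\ln N$ \cite{hhz}, and a distance-dependent critical
degree, familiar from greedy navigation \cite{nav}. We add a local limit
theorem for the climb and an exact treatment of the detours that occur at
the critical degree.

We use the threshold geometric inhomogeneous random graph \cite{bkl}, which
is the zero-temperature form of the models of Refs.~\cite{skb,hyp}, and we
take its space to be geographical. This space is a flat torus of dimension
$m$ and volume $N$, or $\mathbb R^m$ when $N=\infty$. Let $V(u,v)$ be the
volume of a Euclidean ball of radius $|u-v|$. Lengths are measured by the
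metric $\rho=V^{1/D}$, where $D\ge m$ and $D>1$, so the linear size is of
order $L=N^{1/D}$. For $m=D=2$ this is the usual planar distance. For $m=1$
and $D<2$ it equals, within constant factors, the straight-line distance on
a closed von Koch curve of dimension $D$. Such factors do not affect tail
exponents. Put $\e=\gamma-2\in(0,1)$. Nodes have a position $z$ and a weight
$w\ge w_0$, and form a Poisson process of intensity
$(1+\e)w^{-2-\e}\,dz\,dw$. Two nodes are linked when
\begin{equation}
V(u,v)\le w_uw_v .
\end{equation}
The expected degree is proportional to the weight, so the degree exponent is
$\gamma$. The arbitrary constant $w_0>0$ sets the mean degree. A host at a
prescribed position is an added node with an independent random weight.

Packets take a path with the fewest hops. Unless otherwise stated, ties are
resolved in the most favorable way, by the smallest total length. The
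minimum RTT is proportional to this length, so $\tmin$ is the length of the
route divided by the distance $d=\rho(x,y)$ of its endpoints. We set
$\tmin=0$ for disconnected pairs. Throughout we write
\begin{equation}
n=d^D,\qquad \kappa=n^{\e/(1+\e)},\qquad
M=n/\kappa=\kappa^{1/\e},\qquad
E_t=\{z:\rho(x,z)+\rho(z,y)\le td\}.
\end{equation}
Here $M$ is the typical largest weight within distance $d$ of a host, and
$\kappa$ is the weight needed to link to a hub of that size. All the shape
information is contained in the integrals
\begin{equation}
\Lambda_s(E)=n^{\e}\int_E
\big[\max\{e^{-s}V(z,x),\,e^{s}V(z,y)\}\big]^{-1-\e}dz,
\qquad
\psi(s)=\frac{e^{-(1+\e)|s|}}{\Lambda_s(\mathbb R^m)} .
\end{equation}
In infinite space $\psi(s)$ and $\Lambda_s(E_t)$ do not depend on $d$.

We prove that there are a constant $\eta>0$ and a continuous, strictly
positive function $\Phi$ of period $|\ln\e|$ for which the following three
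statements hold. We write $A(n)=\Phi(\ln\ln\kappa)/\ln\kappa$, a quantity of
order $1/\ln n$. The letters $c,C,K$ denote positive constants that may
change from line to line.

\medskip\noindent
(A) {\it Let $N=\infty$ and $t_0>1$. For two hosts at distance
$d\to\infty$, uniformly in $t_0\le t\le n^\eta$,
\begin{equation}
P(\tmin>t)=[1+o(1)]\,A(n)^2\,G(t),\qquad
G(t)=\frac{2}{1+\e}\int_{-\infty}^{\infty}
\ln\frac{\Lambda_s(\mathbb R^m)}{\Lambda_s(E_t)}\,ds .
\label{A}
\end{equation}
The function $G$ does not depend on the mean degree. For large $t$,
\begin{equation}
G(t)\sim g_1t^{-D(\gamma-2)},\qquad
g_1=\frac{2^{1+D\e}}{\e(1+\e)}\int_{-\infty}^\infty\psi(s)\,ds .
\label{g1}
\end{equation}}

\noindent
(B) {\it Let $P_{cum}(t)$ be the fraction of all node pairs of one network
that have $\tmin>t$. Let $N,t\to\infty$ with $t\le N^\eta$, and put
$n_t=Nt^{-D(1+\e)}$. Then, in distribution,
\begin{equation}
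\frac{P_{cum}(t)}{A(n_t)^2\,t^{-D(2\gamma-3)}}\longrightarrow g_2S,
\qquad
g_2=\frac{2^{D(1+2\e)}}{(1+\e)(1+2\e)}\int_{-\infty}^\infty\psi(s)^2ds,
\label{B}
\end{equation}
where $S>0$ has the L\'evy density $\frac12S^{-3/2}e^{-\pi/(4S)}$. With the
convention $P_{cum}\sim t^{-(\alpha-1)}$ of Ref.~\cite{pv}, this gives
$\alpha_{min}=1+D(2\gamma-3)$.}

\medskip\noindent
(C) {\it In the same limit the following hold with probability tending to
one. (i) Every rule for resolving ties has $P_{cum}(t)\le Ct^{-D}$, and the
rule that prefers the route containing the heaviest node has
$P_{cum}(t)\ge ct^{-D}$. (ii) If queueing adds to each route a delay
equivalent to a length between two fixed positive multiples of $L$, the
fraction of pairs with $\tau_{av}>t$ lies between $ct^{-D}$ and $Ct^{-D}$,
so that $\alpha_{av}=1+D$. (iii) If routes may use one hop more than the
minimum, all but a fraction $N^{-c}$ of the pairs have
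$\tmin\le1+N^{-c}$.}

\medskip
Since (B) concerns the best tie-breaking rule, the exponent of any
minimum-hop protocol lies between $1+D$ and $1+D(2\gamma-3)$, and both ends
are attained.

The mechanism is the following. A route first climbs through heavier and
heavier nodes while staying close to its source, and likewise at the other
end. If both climbs happen to pass through a weight of order $\kappa$, only
a few hubs are linked to both sides. Using one of them saves a hop, so the
protocol does it however remote the hub may be. The proof takes four steps:
we control the climb, find the probability that it visits a given weight,
reduce the route to the choice of one hub, and count the detours. We use two
standard facts about Poisson processes \cite{lp}. Disjoint regions are
independent, and the mean of a sum over points is an integral over added
points (Mecke's formula). We fix $\delta>0$ small in terms of $\e$ and $D$,
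and we choose $\eta$ last.

\medskip
{\it The first step is to control the climb from one host $x$.} Call shell
$k$ the set of nodes exactly $k$ hops from $x$, and let $W_k$ be the largest
weight within $k$ hops. Let $R$ be large, but not larger than the maximum of
$V$, and put $H=R^\delta$ and $\ell=\ln^2R$. Whatever the weight of $x$, the
following hold with probability $1-O(R^{-c})$.

(a) For every position $v$ with $V(v,x)\le R^2$ and every $w\ge w_0$ with
$\ell w^{1+\e}\le R$, some node $z$ has weight in $[w,2w]$ and
$V(z,v)\le\ell w^{1+\e}$. In particular, if $v$ is a node of weight at least
$\ell w^\e$, then $z$ is $v$ or a neighbor of $v$.

(b) If shell $k$ is not empty and $W_k\le\sqrt R$, then $k\le(\ln R)^K$ and
\begin{equation}
\min\{(W_k/H)^{1/\e},\,2\sqrt R\}\le W_{k+1}\le(HW_k)^{1/\e}.
\label{growth}
\end{equation}

For (a) it suffices that $O(R^3)$ boxes in position and weight be occupied,
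and each is empty with probability at most $e^{-c\ell}$.

To bound $k$, put $w_1=(2\ell)^{1/(1-\e)}$ and
$k_1=\lceil\ell w_1^{1+\e}\rceil$, and reveal the nodes lighter than $w_1$.
Suppose that in their subnetwork some minimum-hop path from $x$ has $k_1$
hops. Alternate nodes of this path are unlinked, so the balls of radius
$w_0^{2/D}/2$ around them are disjoint. Any node in such a ball is linked to
its center, and with probability $1-e^{-c\ell}$ one of the balls contains a
node heavier than $w_1$. Up to this error, either shell $k_1$ is empty or
$W_{k_1+1}\ge w_1$. From then on (a), with $w=2W_k$, doubles $W_k$ at each
hop until it exceeds $\sqrt R$. It applies because the nodes involved have
$V(v,x)\le k^DR\le R^2$. This bounds $k$, and (a) also gives the lower bound
in (\ref{growth}).

For the upper bound, note that the mean number of nodes with
$V(z,x)\le w_z\min\{w_z^\e/\sqrt H,R\}$ is $O(\ln R/\sqrt H)$, so we may
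assume that there are none. A node $z$ of shell $k+1$ with $w_z>W_k$ has
$V(z,x)\le(k+1)^DW_kw_z\le\sqrt H\,W_kw_z$. Since $\sqrt H\,W_k<R$, this
forces $w_z^\e\le HW_k$.

\medskip
{\it The second step is to find how often the climb visits a given weight.}
We work in infinite space. Put $X_k=\ln W_k$, and call $X_k$ a record if
$k=0$ or $X_k>X_{k-1}$. We show that there is a density $p\ge0$ such that,
uniformly over sets $I\subset[T,T+1]$, as $T\to\infty$,
\begin{equation}
\langle\text{number of records in }I\rangle=\int_Ip+O(e^{-cT}),
\qquad p(T)=\frac{\Phi(\ln T)+o(1)}{T}.
\label{llt}
\end{equation}

Condition first on $X_0=T_0$, and let $\mu(I)$ be the mean number of records
in $I$. Apply (b) for all large $R\ge e^{2T}$. It shows that the number of
records below $T$ has second moment at most $C(2+|T|)^K$, uniformly in
$T_0$. Hence $\mu$ grows at most polynomially. By the Cauchy--Schwarz
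inequality, events of probability $O(e^{-cT})$ may also be neglected when
counting records below $2T$.

A node of weight $W$ has on average $(1+\e)Ww^{-\e}/\e$ neighbors heavier
than $w$. We therefore compare the climb with the Markov kernel
\begin{equation}
\Pi:\quad X\mapsto\frac{X+\xi}{\e},\qquad
P(\xi\le v)=\exp\Big(-\frac{1+\e}{\e}\,e^{-v}\Big).
\end{equation}
The density of $\xi$ is Lipschitz, positive and at most $Ce^{-|v|}$. Let
$\Delta$ be the unit mass at $T_0$. We claim that the signed measure
$\nu=\mu-\mu\Pi-\Delta$ satisfies, uniformly in $T_0$,
\begin{equation}
|\nu|([T,T+1])\le Ce^{-cT}\quad(T\ge0),\qquad
\int(1+|T|)\,|\nu|(dT)\le Ce^{-cT_0}.
\label{nu}
\end{equation}

Only large $T$ needs proof in the first bound. Take $R=e^{4T}$, and call $k$
regular if $|X_k-\e T|\le5\delta T$, $k\le(4T)^K$, and either $k=0$ or
$X_{k-1}\le X_k-\delta T$. By (\ref{growth}),
$|\e X_{k+1}-X_k|\le4\delta T$ whenever shell $k$ is not empty and
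$X_{k+1}\le2T$. So, when (b) holds, every record within $5\delta T$ of
$\e T$ has a regular index, and every record $X_{k+1}\in[T,T+1]$ follows a
regular $k$.

Given the shells up to a regular $k$, the next shell is a Poisson process.
It lives on the positions and weights that are linked to shell $k$ but not
to earlier shells. At a weight $w\ge e^T$, the positions linked to the
shells up to $k$ include a ball of volume $W_kw$, and lie within distance
$(W_kw)^{1/D}+kW_k^{2/D}$ of $x$. Those linked to earlier shells fill a
volume at most $k^DW_{k-1}w$. The available volume is thus
$W_kw[1+O(e^{-cT})]$. A Poisson process of intensity $f$ has a maximum with
density $f(w)\exp(-\int_w^\infty f)$. It follows that $X_{k+1}\in I$ has
conditional probability $\Pi(X_k,I)+O(e^{-cT})$. Summing over regular $k$,
\[
(\mu-\Delta)(I)=\int_{|X-\e T|\le5\delta T}\Pi(X,I)\,\mu(dX)+O(e^{-cT}).
\]
The restriction on $X$ can be dropped because $\Pi(X,I)\le Ce^{-|X-\e T|}$.
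This proves the first bound in (\ref{nu}). Below $T_0$ we have
$\nu=-\mu\Pi$, and since $\mu$ lives on $[T_0,\infty)$, the density of
$\mu\Pi$ is at most $C(2+|T_0|)^Ke^{\e T-T_0}$. Together with the first
bound, this gives the second.

We now iterate the equation $\mu=\Delta+\nu+\mu\Pi$. The kernel
$\Pi^j(X,\cdot)$ has density $\e^jq_j(\e^jT-X)$, where $q_j$ is the density
of $\xi_1+\e\xi_2+\dots+\e^{j-1}\xi_j$ with independent $\xi_i$. As
$\langle e^{\e^i|\xi|}\rangle\le1+C\e^i$ for $i\ge1$, conditioning on all
terms but the first gives $q_j(v)\le Ce^{-|v|}$. The same conditioning shows
that $q_j$ tends uniformly to a continuous positive density $q$. The
remainder $\mu\Pi^j$ is $O(\e^j)$ on bounded sets. Therefore $\mu\Pi$ has
density
\[
p_{T_0}(T)=\sum_{j\ge1}\e^j\int q_j(\e^jT-X)\,(\Delta+\nu)(dX).
\]
For $T>0$ we have $\sum_j\e^jTe^{-|\e^jT-X|}\le C(1+|X|)$. Moreover, the
terms in which $\e^jT$ stays bounded have $j\to\infty$ as $T\to\infty$.
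Dominated convergence then gives $Tp_{T_0}(T)-\Phi_{T_0}(\ln T)\to0$, where
\begin{equation}
\Phi_{T_0}(v)=\sum_{j\in\mathbb Z}\e^je^v\int q(\e^je^v-X)\,(\Delta+\nu)(dX).
\end{equation}
This function is continuous and periodic, and it is nonnegative because
$p_{T_0}$ is. It is strictly positive at $v$ if $T_0$ lies within $1$ of a
sufficiently large number of the form $\e^je^v$. Indeed, $\Delta$ then
contributes at least $cT_0$, while $\nu$ contributes $O(e^{-cT_0})$. Finally
we average over $T_0$, whose law has a positive density on
$[\ln w_0,\infty)$ and an exponential tail. This proves (\ref{llt}), with
$\Phi=\langle\Phi_{T_0}\rangle>0$.

\medskip
{\it The third step reduces the route to the choice of one hub.} Take $R=n$,
so that $H=n^\delta$. Up to probability $O(n^{-c})$, we may assume that (a)
and (b) hold at both hosts and that both host weights are at most $H$. Let
$i$ be the first index with $W_i\ge\kappa H^{-3}$ in the climb from $x$. Put
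$a=W_i$, let $u$ be the node of that weight, and let $\mathcal C_x$ be the
set of nodes within $i$ hops of $x$. Define $j,b,v,\mathcal C_y$ in the same
way from $y$.

If $i$ does not exist, (b) confines the component of $x$ to a distance
$o(d)$, and the hosts are disconnected. The same holds for $j$. Otherwise
(\ref{growth}) gives $W_{i-1}W_i\le nH^{-5}$. Every path of at most $i$ hops
from $x$ then has length at most $dn^{-c}$, and similarly from $y$. In
particular $\mathcal C_x$ and $\mathcal C_y$ are disjoint, and neither is
altered by the presence of the other host. The hop count $h$ is thus at
least $i+j+1$.

Call a path straight if its length is at most $d(1+n^{-c})$. By (a) with
$w=2\sqrt n$, there are nodes of weight at least $2\sqrt n$ within one hop
and within distance $dn^{-c}$ of $u$ and of $v$. These two nodes are linked.
Hence
\begin{equation}
i+j+1\le h\le i+j+3,\quad
\text{and there is a straight path of at most $i+j+3$ hops.}
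\label{hops}
\end{equation}
If $h=i+j+1$, the route has a single link between $\mathcal C_x$ and
$\mathcal C_y$ and is straight. So a detour requires $h=i+j+2$. Suppose next
that $a>\kappa H^{5/\e}$. Property (a) at $v$, with $w=MH^{-4/\e}$, supplies
a node within one hop and distance $dn^{-c}$ of $v$. It is linked to $u$
because $aw\ge nH^{1/\e}$, so the route is again straight. By symmetry, the
route is straight unless
\begin{equation}
a,b\in J=[\kappa H^{-3},\kappa H^{5/\e}].
\end{equation}
In that case $ab\ll n$, and no link joins the two sets. The route passes
through a common neighbor of $\mathcal C_x$ and $\mathcal C_y$ if there is
one, and is straight otherwise.

To obtain independence, put $\theta=\kappa H^{7/\e}$ and
$r=(H\theta^2)^{1/D}$. Note that
$(r/d)^D=n^{-(1-\e)/(1+\e)}H^{1+14/\e}$. Define $\hat a$ like $a$, but in
the subnetwork of nodes of weight at most $\theta$ within distance $r$ of
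$x$, and define $\hat b$ likewise. If $a$ does not exist, neither does
$\hat a$. If $a\le\theta$, then $\mathcal C_x$ lies in the subnetwork and
$\hat a=a$. If $a>\theta$, then $W_{i-1}\ge\theta^\e/H$, and (a) with
$w=2\kappa H^{5/\e}$ shows that $\hat a$ lies above $J$. So $a$ and $\hat a$
agree whenever either is in $J$, and from now on $a,b$ stand for
$\hat a,\hat b$. They are independent of each other and of all nodes heavier
than $\theta$, and their law is the same on the torus as in infinite space.
By (\ref{growth}), $J$ contains at most one record weight. Hence
(\ref{llt}) gives, up to $O(n^{-c})$ in total variation,
\begin{equation}
P(\ln a\in dT)=p(T)\,dT\qquad(e^T\in J).
\label{law}
\end{equation}
Throughout this window $p$ lies between $c/\ln n$ and $C/\ln n$.

Let $a,b\in J$, and call a node $z$ a bridge if $V(z,x)\le aw_z$ and
$V(z,y)\le bw_z$. By the triangle inequality, bridges and common neighbors
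have weight at least $w_*=cMH^{-5/\e}>\theta$. A node of weight $w$ can be
one without being the other only if $\rho(z,x)$ is within $r$ of
$(aw)^{1/D}$, or if the same happens at $y$. The mean number of nodes of the
first kind is at most
\[
C\int_{w_*}^\infty r\,(aw)^{1-1/D}w^{-2-\e}\,dw\le CH^{10/\e}\,r/d=O(n^{-c}),
\]
and likewise for the second. Let $\tau^*$ be the minimum of
$[\rho(x,z)+\rho(z,y)]/d$ over the bridges. Set $\tau^*=1$ if there is no
bridge or if $a,b$ are not both in $J$. We have shown that, outside an event
of probability $O(n^{-c})$, the hosts are connected whenever $a,b\in J$, and
connected hosts satisfy
\begin{equation}
\tau^*\le\tmin\le\tau^*+n^{-c}.
\label{red}
\end{equation}

\medskip
{\it The last step is to count the detours, and we begin with} (A). Write
$a=\kappa e^{\sigma+s}$, $b=\kappa e^{\sigma-s}$ and
$\zeta=e^{(1+\e)\sigma}$. Since $\kappa^{1+\e}=n^\e$, the number of bridges
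in a region $E$ is Poisson with mean $\zeta\Lambda_s(E)$. For $t>1$,
Eq.~(\ref{law}) gives
\begin{equation}
P(\tau^*>t)=2\iint_{a,b\in J}p(\ln a)\,p(\ln b)
\Big[e^{-\zeta\Lambda_s(E_t)}-e^{-\zeta\Lambda_s(\mathbb R^m)}\Big]
d\sigma\,ds+O(n^{-c}).
\label{int}
\end{equation}
For $t$ bounded away from $1$ we have
\begin{equation}
\Lambda_s(E_t)\ge ce^{-(1-\e)|s|},\qquad
\Lambda_s(\mathbb R^m\setminus E_t)\le Ce^{-(1+\e)|s|}t^{-D\e}.
\label{bounds}
\end{equation}
The first bound comes from a ball of volume $cne^{-2|s|}$ around the host
with the smaller record, and it holds on the torus too. The second holds
because points outside $E_t$ are farther than $(t-1)d/2$ from both hosts.

By (\ref{bounds}), the bracket in (\ref{int}) is at most
$Ct^{-D\e}\zeta e^{-(1+\e)|s|}\exp(-c\zeta e^{-(1-\e)|s|})$. The integral of
this bound over $\sigma$ is $Ct^{-D\e}e^{-2\e|s|}$, which is integrable in
$s$. The ratio $p(\ln a)p(\ln b)/A(n)^2$ is bounded and tends to $1$ at
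fixed $\sigma,s$. We may therefore replace it by $1$ and integrate over the
whole plane, with an error $o(A^2t^{-D\e})$ uniformly in $t$. Frullani's
formula
$\int_0^\infty(e^{-\zeta\lambda}-e^{-\zeta\lambda'})\,d\zeta/\zeta
=\ln(\lambda'/\lambda)$ then produces $A(n)^2G(t)$.

The function $G$ is positive, and it is continuous because the boundary of
$E_t$ has zero volume. For large $t$,
$\Lambda_s(\mathbb R^m\setminus E_t)\sim e^{-(1+\e)|s|}(t/2)^{-D\e}/\e$, and
dominated convergence gives (\ref{g1}). It follows that
$G(t-n^{-c})/G(t)\to1$ uniformly in $t\ge t_0$. For small $\eta$ the errors
$O(n^{-c})$ are negligible, and (\ref{red}) proves (A).

\medskip
{\it Statement} (B) {\it concerns a single network, in which many pairs
share the same hubs.} Discard the pairs with $n<N^{1-\delta}$, whose mean
fraction is at most $N^{-\delta}$. The others have $\theta<\sqrt N<w_*$.
Condition on the nodes heavier than $\sqrt N$. Then $a$, $b$ and $\tau^*$
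depend only on the lighter nodes in two balls of volume at most $N^{1-c}$.
Two pairs are independent unless their balls meet, which happens for a
fraction $O(N^{-c})$ of the positions. By Mecke's formula, the fraction of
pairs satisfying any given condition on positions, $a$, $b$ and $\tau^*$ has
conditional variance $O(N^{-c})$. We apply Chebyshev's inequality to this
fraction, and Markov's inequality to the exceptions to (\ref{red}). With
probability tending to one,
\begin{equation}
\Psi(t)-N^{-c}\le P_{cum}(t)\le\Psi(t-N^{-c})+N^{-c},\qquad
\Psi(t)=\frac{2}{N^2}\int p(\ln a)\,p(\ln b)\,
\mathbf 1_{\tau^*>t}\;dx\,dy\,d\sigma\,ds,
\label{Psi}
\end{equation}
where the integral runs over $n\ge N^{1-\delta}$ and $a,b\in J$. For small
$\eta$ it is thus enough to prove (\ref{B}) for $\Psi$.

Split $\Psi=\sum_z\Psi_z$ according to the best bridge $z$, and put
$Q=(t/2)^D$. A node $z$ of weight $w$ contributes only if $E_t$ contains no
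bridge and the host with the smaller record, say $x$, satisfies
\begin{equation}
2^{-D}Qn<V(z,x)\le w\kappa e^{\sigma-|s|}.
\label{ann}
\end{equation}
Integration over $x$ gives the volume of this annulus, and integration over
$y$ gives at most $dn$. For any positive $\lambda_s$ we have the identity
\begin{equation}
2\iint d\sigma\,ds\;e^{-\zeta\lambda_s}\int_0^\infty
\big(w\kappa e^{\sigma-|s|}-Qn\big)_+dn
=\frac{w^{2+2\e}\,Q^{-1-2\e}}{(1+\e)(1+2\e)}
\int\frac{e^{-2(1+\e)|s|}}{\lambda_s^2}\,ds .
\label{id}
\end{equation}
Indeed, since $\kappa=n^{\e/(1+\e)}$, the inner integral equals
$w^{2+2\e}\zeta^2e^{-2(1+\e)|s|}Q^{-1-2\e}/(2+4\e)$, and
$\int\zeta^2e^{-\zeta\lambda}d\sigma=1/[(1+\e)\lambda^2]$.

Put $U=A(n_t)^2t^{-D(1+2\e)}$ and $\Gamma_z=N/w_z^{1+\e}$. Use (\ref{id})
with $2^{-D}Q$ in place of $Q$ and with $\lambda_s=ce^{-(1-\e)|s|}$, as
allowed by (\ref{bounds}). The last integrand is then $Ce^{-4\e|s|}$, so the
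mean contribution of a given node satisfies
\begin{equation}
\langle\Psi_z\rangle\le C\,U\,\Gamma_z^{-2}.
\label{first}
\end{equation}
The numbers $\Gamma_z$ form a Poisson process of unit rate on
$(0,Nw_0^{-1-\e})$. Fix a large $B$, and call $z$ a giant if
$\Gamma_z\le B$. By (\ref{first}), all the other nodes together contribute
at most $CU/B$ on average.

The giants are finite in number. The law of their $\Gamma_z$ and of their
rescaled positions does not depend on $N$, so we may hold these fixed.
Conditioning on them multiplies the probability that $E_t$ has no bridge by
at most $e^B$. For a giant $z$, the integrand leading to (\ref{first}),
divided by $U$, is a fixed integrable function of $(n/n_t,\sigma,s)$. We may
thus restrict these variables to a compact subset of
$(0,\infty)\times\mathbb R^2$, losing on average an arbitrarily small
multiple of $U$.

On that set a giant can be a bridge only if
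$V(z,x)=O(Qn_t)=O(Nt^{-D\e})=o(N)$. Hence no pair has two giant bridges.
Also $\rho(z,y)/\rho(z,x)\to1$ in the annulus (\ref{ann}). So $z$ is a
bridge outside $E_t$ for positions $x$ filling a volume
$(w\kappa e^{\sigma-|s|}-Qn)_++o(Qn_t)$. For $z$ to be the best bridge,
there must be no other bridge within distance $\sqrt t\,d$ of $x$. This
condition is also sufficient, except with probability $O(t^{-D\e/2})$, which
bounds the mean number of non-giant bridges farther away. The probability of
the condition tends to $\exp[-\zeta\Lambda_s(\mathbb R^m)]$. It is
independent for two pairs unless they lie within distance
$C\sqrt t\,n_t^{1/D}$ of each other. As $x$ ranges over a volume
$O(t^Dn_t)$, the corresponding integral has variance $O(U^2t^{-D/2})$.

We can now apply (\ref{id}) with $\lambda_s=\Lambda_s(\mathbb R^m)$. It gives
$\Psi_z/U\to g_2\Gamma_z^{-2}$ in probability. Letting $B\to\infty$, we find
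that $\Psi/U$ tends in distribution to $g_2S$, where $S=\sum\Gamma^{-2}$ is
summed over a unit Poisson process on $(0,\infty)$. Its Laplace transform is
\[
\langle e^{-\lambda S}\rangle
=\exp\Big[-\int_0^\infty(1-e^{-\lambda/\Gamma^2})\,d\Gamma\Big]
=e^{-\sqrt{\pi\lambda}},
\]
which is that of the stated L\'evy density. This proves (B). The exponent
has a simple meaning. One of the largest hubs diverts traffic from a
fraction $t^{-D\e}$ of the territory, and it does so for partners within a
fraction $t^{-D(1+\e)}$ of it.

\medskip
{\it Statement} (C) {\it follows from the same construction.} By Markov's
inequality, the conclusions of the third step hold for all but a fraction
$N^{-c}$ of the pairs. The straight path in (\ref{hops}) has at most $h+1$
hops unless $h=i+j+1$, and in that case the route is already straight. This
proves (iii).

By (\ref{hops}), any minimum-hop route has at most three links outside
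$\mathcal C_x$ and $\mathcal C_y$. Its length is therefore at most $CL$,
with or without the queueing delay. A ratio above $t$ then requires
$d\le CL/t$, which gives the upper bounds in (i) and (ii).

For the lower bounds, consider the heaviest node of the network. Its weight
exceeds $N^{1/(1+\e)}/\ln N$ with probability tending to one. Take the pairs
with $N^{1-\delta}\le n\le c'Nt^{-D}$, with
$a,b\in[\kappa H,\kappa H^{5/\e}]$, and with $x$ farther than $cL$ from that
node. By (\ref{law}) the condition on $a,b$ has probability bounded below.
By the variance bound preceding (\ref{Psi}), these pairs form a fraction at
least $ct^{-D}$ of the total. For them $\kappa HN^{1/(1+\e)}/\ln N\gg N$, so
the heaviest node is linked to both $u$ and $v$ and lies on a minimum-hop
route. If $c'$ is small, this route has ratio above $t$. So does any route
between such a pair once the queueing delay is added. This completes the
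proof.

\begin{table}[h]
\begin{tabular}{lccc}
 & $\alpha_{min}$ & $\alpha_{av}$ & $\alpha_{min}-\alpha_{av}$\\
\hline
PingER, April 2000 & $2.7\pm0.2$ & $2.2\pm0.2$ & $0.5$\\
PingER, February 2001 & $2.9\pm0.2$ & $2.4\pm0.2$ & $0.5$\\
PingER, February 2002 & $3.0\pm0.2$ & $2.5\pm0.2$ & $0.5$\\
Gloperf & $2.7\pm0.2$ & $2.4\pm0.2$ & $0.3$\\
\hline
Theory & $1+D(2\gamma-3)$ & $1+D$ & $2D(\gamma-2)$\\
$D=1.5\pm0.1$, $\gamma=2.2\pm0.1$ & $3.1\pm0.3$ & $2.5\pm0.1$ & $0.6\pm0.3$\\
\hline
\end{tabular}
\caption{Exponents measured in Ref.~\cite{pv} and exponents derived here.
The inputs $D$ and $\gamma$ come from Refs.~\cite{yjb,pvv} and involve no
latency data. Their errors are added in quadrature.}
\label{tab}
\end{table}

Table~\ref{tab} compares the results with the data. The theoretical values
are compatible with all four data sets, and they account for the sign and
size of the gap between the two exponents. Statement (B) also shows how an
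exponent can be reproducible while the weight of the tail is not, since that
weight is set by the few largest hubs.

The agreement should be read with care, because the statements are theorems
about a model. The model has a sharp connection rule, straight cables and
pointlike nodes, and it has no commercial routing policies. Its typical
ratio tends to $1$, below the measured values, and with the best
tie-breaking rule its tail carries a factor of order $1/\ln^2N$. The quoted
$D$ refers to North America and the quoted $\gamma$ to autonomous systems.
The results are asymptotic, and we have not bounded the corrections at the
size of the real Internet, where $\kappa$ is modest. The queueing delay in
(C) is an assumption, and packet loss is not treated.

Within these limits, scale-free latency needs neither congestion nor a broad
distribution of hop counts. It follows from a scale-free topology and a
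protocol that accepts any detour to save one hop. The theory can be tested
further, since pairs at a fixed distance should show the much slower decay
$t^{-D(\gamma-2)}$ until the size of the network cuts it off. It also has a
practical message. Raising the mean degree leaves all the exponents
unchanged, while a protocol that is aware of distance and may spend one
extra hop removes the tail of the minimum latency on the existing links.

\end{document}
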